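\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hf}{\mathcal{H}}
\newcommand{\Hc}{\mathrm{H}_1^c}
\newcommand{\BMO}{\mathrm{BMO}}

\title[The $\Hc$-$L_1$ estimate for noncommuting kernels]{A short proof of the $\Hc$-$L_1$ estimate for Calder\'on-Zygmund operators with noncommuting kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cano-M\'armol and Ricard proved that left Calder\'on-Zygmund operators with noncommuting kernels map $\Hc$ into $L_1$ under the H\"ormander condition. We give a short proof in which neither the operator nor its kernel is regularized. It rests on an elementary averaging argument, which shows that finite and infinite decompositions into column atoms define the same norm.
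\end{abstract}

\maketitle

\section*{Introduction}

This note deals with an endpoint estimate in semicommutative Calder\'on-Zygmund theory, where singular integrals act on operator-valued functions. Throughout, $\M$ is a von Neumann algebra on a separable Hilbert space, $\tau$ is a normal semifinite faithful trace on it, and $\A=L_\infty(\R)\overline{\otimes}\M$ carries the trace $\int\otimes\,\tau$. We work on the line; the changes for $\R^d$ are listed in Remark~\ref{rem:variants}.

Operator-valued Hardy spaces and their atomic decomposition go back to Mei \cite{M07}. Weak type $(1,1)$ estimates for scalar kernels were first obtained by Parcet \cite{P09}; see \cite{CCP22,HWWX26} for weaker regularity assumptions. When the kernel takes values in $\M$, even $L_p$-boundedness may fail for $p\neq2$ \cite[Section 6.1]{P09}. Hong, L\'opez-S\'anchez, Martell and Parcet \cite{HLMP14} showed that row and column estimates of $\mathrm H_1$-$L_1$ type survive for standard kernels. Cano-M\'armol and Ricard then described the column space $\Hc(\A)$ through atoms $a=bh$, with $b$ an $L_2(\M)$-valued atom and $h\in L_2(\M)$. Their main theorem \cite[Theorem 3.5]{CR} says that an $L_2$-bounded, right $\M$-modular operator $T$ whose kernel satisfies the H\"ormander condition extends to a bounded map
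\[
T:\Hc(\A)\longrightarrow L_1(\A).
\]
Our purpose is to give a simpler proof under the same hypotheses.

Bounding $T(b)h$ for a single atom is a classical computation. The difficulty is to show that $\sum_i\lambda_iT(b_i)h_i$ depends only on $\sum_i\lambda_ib_ih_i$. An example of Bownik \cite{B05} shows that such a step needs an argument, and here there is no weak type inequality to supply one. The proof in \cite{CR} follows Meyer and Coifman \cite{MC97}. One mollifies $T$ on both sides, constructs the kernels of the mollified operators by duality, proves a uniform H\"ormander condition for them, and passes to the limit, first on atoms and then on series. The sequel \cite{C25} relies on the same approximation. One could instead dualize an $L_\infty$-$\BMO$ estimate, but the inclusion $\BMO^r\subseteq(\Hc)^*$ raises the same extension problem.

We solve this problem in the Hardy space itself, without reference to $T$. Let $\Hf$ be the linear span of the atoms, normed by means of \emph{finite} decompositions. We show that
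\begin{equation}\label{eq:fin}\tag{fin}
\|f\|_{\Hf}=\|f\|_{\Hc}\qquad(f\in\Hf),
\end{equation}
so that $T$ extends by density. The idea is to subtract from the average at a very small scale the average at a very large one. The resulting operators approximate the identity on $\Hf$. Thanks to the subtraction, each of them is also bounded from the $L_1$-norm to the $\Hf$-norm, and therefore makes the tail of an atomic series negligible. For finite sums, independence of the decomposition is a purely algebraic consequence of modularity.

For scalar functions, the equivalence of the two norms in \eqref{eq:fin} and its use for extending operators are due to Meda, Sj\"ogren and Vallarino \cite{MSV08}, who rely on the grand maximal function. Yang and Zhou \cite{YZ09} obtained the extension property independently, and Ricci and Verdera \cite{RV11} and Mauceri and Meda \cite{MM} gave proofs by duality. We borrow this strategy, but need neither maximal functions nor $\BMO$. The space $\Hf$ already appears in \cite[Section 2]{CR}, and parts (1) and (2) of Lemma~\ref{lem:P} below are modelled on the properties of mollifiers in \cite[Lemma 2.10]{CR}. The additional ingredient is part (3). We have not found the resulting proof of \eqref{eq:fin} in the literature.

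Section 1 recalls the definition of $\Hc(\A)$, section 2 establishes \eqref{eq:fin}, and section 3 contains the proof of the theorem. These sections use none of the results quoted above. In section 4 we point out that \eqref{eq:fin} also shortens the proof of the $\Hc$-$\BMO^r$ duality.

\section{Column atoms and the space $\Hc$}

For $p=1,2$ we identify $L_p(\A)$ with the Bochner space $L_p(\R;L_p(\M))$ and write $\|\cdot\|_p$ for its norm. Products are taken pointwise, in the algebra $L_0(\M)$ of $\tau$-measurable operators; see \cite{PX03} for background. We use the H\"older inequality, the density of $\M\cap L_1(\M)$ in $L_2(\M)$, and the fact that every $z\in L_1(\M)$ factors, by polar decomposition, as
\begin{equation}\label{eq:polar}
z=vh,\qquad \|v\|_{L_2(\M)}\|h\|_{L_2(\M)}=\|z\|_{L_1(\M)}.
\end{equation}

\begin{definition}[\cite{CR}]
An \emph{$L_2$-atom} on a bounded interval $I$ is a function $b\in L_2(\A)$ supported in $I$, with $\int b=0$ and $\|b\|_2\le|I|^{-1/2}$. A \emph{$c$-atom} is a product $a=bh$ of an $L_2$-atom and a unit vector $h\in L_2(\M)$. The space $\Hc(\A)$ consists of the sums $f=\sum_{i\ge1}\lambda_ia_i$ in $L_1(\A)$, where the $a_i$ are $c$-atoms and $(\lambda_i)\in\ell_1$. The norm $\|f\|_{\Hc}$ is the infimum of $\sum_i|\lambda_i|$ over all such decompositions.
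\end{definition}

By the Cauchy-Schwarz inequality, an $L_2$-atom satisfies
\begin{equation}\label{eq:mass}
\int_\R\|b(y)\|_{L_2(\M)}\,dy\le1,
\end{equation}
and so $\|a\|_1\le1$ for every $c$-atom. Let $\Hf$ be the linear span of the $c$-atoms, and let $\|f\|_\Hf$ be the infimum of $\sum_i|\lambda_i|$ over the finite decompositions of $f$. Then $\|f\|_1\le\|f\|_{\Hc}\le\|f\|_\Hf$. Truncating atomic series shows that $\Hf$ is dense in $\Hc(\A)$. Finally, if $u\in L_2(\A)$ has integral zero and is supported in a bounded interval $J$, then normalizing $u$ and $h$ gives
\begin{equation}\label{eq:one}
uh\in\Hf,\qquad\|uh\|_\Hf\le|J|^{1/2}\,\|u\|_2\,\|h\|_{L_2(\M)}\qquad(h\in L_2(\M)).
\end{equation}

\section{Finite and infinite atomic decompositions}

For $k\in\Z$, consider the partition of $\R$ and the averaging operator
\[
\D_k=\big\{[\,3^k(j-\tfrac12),3^k(j+\tfrac12)\,)\ :\ j\in\Z\big\},
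\qquad
E_kf=\sum_{Q\in\D_k}\frac{\chi_Q}{|Q|}\int_Qf .
\]
These partitions are nested. We prefer them to the dyadic ones because a bounded set lies in a single interval of $\D_k$ once $k$ is large. Each $E_k$ is a contraction on $L_1(\A)$ and on $L_2(\A)$. Moreover $E_{-n}u\to u$ in $L_2(\A)$ as $n\to\infty$, as one sees first for continuous compactly supported $u$. Set
\[
P_n=E_{-n}-E_n\qquad(n\ge1).
\]

\begin{lemma}\label{lem:P}
Let $a$ be a $c$-atom and let $f\in L_1(\A)$ have compact support. Then $P_na$ and $P_nf$ belong to $\Hf$, and
\begin{enumerate}
\item $\|P_na\|_\Hf\le2\sqrt3$,
\item $\|P_na-a\|_\Hf\to0$ as $n\to\infty$,
\item $\|P_nf\|_\Hf\le3^n\|f\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a=bh$ with $b$ an $L_2$-atom on $I$, so that $E_ka=(E_kb)h$.

(1) Let $k\in\Z$ and $\ell=\max\{|I|,3^k\}$. The function $E_kb$ has integral zero and is supported in an interval of length $3\ell$. We have $\|E_kb\|_2\le\|b\|_2\le|I|^{-1/2}$, while the triangle inequality and \eqref{eq:mass} give $\|E_kb\|_2\le3^{-k/2}$. Hence $\|E_kb\|_2\le\ell^{-1/2}$, and $\|E_ka\|_\Hf\le\sqrt3$ by \eqref{eq:one}.

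(2) For large $n$, the interval $I$ lies in one element of $\D_n$, so $E_nb=0$. Also, for large $n$, the function $E_{-n}b-b$ is supported in the concentric interval $3I$. Thus \eqref{eq:one} gives
\[
\|P_na-a\|_\Hf\le|3I|^{1/2}\|E_{-n}b-b\|_2\longrightarrow0 .
\]

(3) For $Q\in\D_{-n}$, let $\widehat Q$ be the element of $\D_n$ containing it. Then
\begin{equation}\label{eq:P}
P_nf=\sum_{Q\in\D_{-n}}e_Q\,z_Q,
\qquad e_Q=\frac{\chi_Q}{|Q|}-\frac{\chi_{\widehat Q}}{|\widehat Q|},
\qquad z_Q=\int_Qf,
\end{equation}
with finitely many nonzero terms. The scalar function $e_Q$ is supported in $\widehat Q$, has integral zero, and satisfies $|\widehat Q|\int|e_Q|^2=3^{2n}-1$. By \eqref{eq:polar} and \eqref{eq:one}, $\|e_Qz_Q\|_\Hf\le3^n\|z_Q\|_{L_1(\M)}$. It remains to sum over $Q$.
\end{proof}

\begin{proposition}\label{prop:fin}
For every $f\in\Hf$ we have $\|f\|_\Hf=\|f\|_{\Hc}$.
\end{proposition}

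\begin{proof}
Take any atomic decomposition $f=\sum_{i\ge1}\lambda_ia_i$ and put $r_N=f-\sum_{i\le N}\lambda_ia_i$. Then $\|r_N\|_1\to0$, and $r_N$ has compact support because it belongs to $\Hf$. By (1) and (3) of Lemma~\ref{lem:P},
\[
\|f\|_\Hf\le\|f-P_nf\|_\Hf+2\sqrt3\sum_{i\le N}|\lambda_i|+3^n\|r_N\|_1 .
\]
Let $N\to\infty$, and then let $n\to\infty$ using (2). This proves $\|f\|_\Hf\le2\sqrt3\,\|f\|_{\Hc}$ for all $f\in\Hf$. To remove the constant, apply this inequality to $r_N$:
\[
\|f\|_\Hf\le\sum_{i\le N}|\lambda_i|+\|r_N\|_\Hf
\le\sum_{i\le N}|\lambda_i|+2\sqrt3\sum_{i>N}|\lambda_i|
\longrightarrow\sum_{i\ge1}|\lambda_i|.\qedhere
\]
\end{proof}

The argument does not conflict with \cite{B05}: there the atoms are normalized in $L_\infty$, where $E_{-n}b$ need not converge to $b$.

\section{Left Calder\'on-Zygmund operators on $\Hc$}

We keep the hypotheses of \cite[Definition 3.1]{CR}. The class $\mathcal S$ of test functions consists of the compactly supported, essentially bounded functions $\R\to\M\cap L_1(\M)$ which are measurable as $L_1(\M)$-valued functions.

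\begin{definition}\label{def:CZ}
A bounded operator $T$ on $L_2(\A)$ is a \emph{left Calder\'on-Zygmund operator} with kernel $K:\R^2\setminus\{x=y\}\to\M$ if the following two conditions hold.
\begin{itemize}
\item Whenever $I$ and $J$ are intervals at positive distance, $K$ is weak$^*$ measurable and essentially bounded on $J\times I$, and
\begin{equation}\label{eq:kernel}
\int_J\tau\big(g(x)\,Tf(x)\big)\,dx=\int_J\int_I\tau\big(g(x)K(x,y)f(y)\big)\,dy\,dx
\end{equation}
for all $f,g\in\mathcal S$ supported in $I$ and $J$ respectively.
\item $T(fm)=T(f)m$ for all $m\in\M$ and all compactly supported $f\in L_2(\A)$.
\end{itemize}
The kernel satisfies the \emph{H\"ormander condition} if there are $\lambda>0$ and $C_\lambda\geq0$ such that
\begin{equation}\label{eq:hor}
\int_{|x-y|\ge\lambda|y-y'|}\|K(x,y)-K(x,y')\|_\M\,dx\le C_\lambda\qquad(y,y'\in\R).
\end{equation}
\end{definition}

Fix such an operator, with norm $\|T\|$ on $L_2(\A)$, and assume \eqref{eq:hor}. The first lemma is the classical estimate on atoms (compare \cite[Lemma 3.2]{CR}). It is the only place where the kernel is used.

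\begin{lemma}\label{lem:atom}
Every $L_2$-atom $b$ satisfies
\[
\int_\R\|Tb(x)\|_{L_2(\M)}\,dx\le C_T:=(2\lambda+1)^{1/2}\|T\|+C_\lambda .
\]
\end{lemma}

\begin{proof}
Let $b$ be an atom on $I$ and let $I^*=(2\lambda+1)I$ be the concentric dilate. The integral over $I^*$ is at most $|I^*|^{1/2}\|Tb\|_2\le(2\lambda+1)^{1/2}\|T\|$.

If $J$ is a bounded interval disjoint from $I^*$, then $K$ is essentially bounded on $J\times I$. Both sides of \eqref{eq:kernel} are therefore continuous in $f$ and $g$ for the $L_2$-norms. By density, $Tb(x)=\int_IK(x,y)b(y)\,dy$ for almost every $x\notin I^*$. Since $\int b=0$, we may subtract $K(x,y')$ from the kernel and average over $y'\in I$. This gives
\[
\|Tb(x)\|_{L_2(\M)}\le\frac1{|I|}\int_I\int_I\|K(x,y)-K(x,y')\|_\M\,\|b(y)\|_{L_2(\M)}\,dy\,dy' .
\]
The integrands are measurable because $L_1(\M)$ and $L_2(\M)$ are separable. For $x\notin I^*$ and $y,y'\in I$ we have $|x-y|\ge\lambda|I|\ge\lambda|y-y'|$. By Tonelli's theorem, \eqref{eq:hor} and \eqref{eq:mass}, the integral over $\R\setminus I^*$ is at most $C_\lambda$.
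\end{proof}

The second lemma uses only modularity.

\begin{lemma}\label{lem:mod}
Let $f=\sum_{i=1}^Nb_ih_i$, where the $b_i\in L_2(\A)$ have compact support and $h_i\in L_2(\M)$. If $f\in L_2(\A)$, then $\sum_{i=1}^NT(b_i)h_i=Tf$.
\end{lemma}

\begin{proof}
The operator $w=(1+\sum_ih_i^*h_i)^{-1/2}$ belongs to $\M$. So does each $h_iw$, because $wh_i^*h_iw\le1$. Hence
\[
\Big(\sum_iT(b_i)h_i\Big)w=\sum_iT(b_ih_iw)=T(fw)=T(f)w .
\]
Now multiply on the right by $w^{-1}=(1+\sum_ih_i^*h_i)^{1/2}\in L_0(\M)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.5]{CR}}]\label{thm:main}
Let $T$ be a left Calder\'on-Zygmund operator whose kernel satisfies the H\"ormander condition. Then $T$ extends to a bounded operator $\widetilde T:\Hc(\A)\to L_1(\A)$ of norm at most $C_T$. It is determined by $\widetilde T(bh)=T(b)h$ on $c$-atoms, and it agrees with $T$ on $\Hf\cap L_2(\A)$.
\end{theorem}

\begin{proof}
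For a finite combination of $c$-atoms $f=\sum_i\lambda_ib_ih_i$, set
\[
\widetilde Tf=\sum_i\lambda_iT(b_i)h_i .
\]
Lemma~\ref{lem:mod}, applied to the difference of two decompositions, shows that $\widetilde T$ is a well-defined linear map on $\Hf$. By the same lemma it agrees with $T$ on $\Hf\cap L_2(\A)$. The H\"older inequality, Lemma~\ref{lem:atom} and Proposition~\ref{prop:fin} give
\[
\|\widetilde Tf\|_1\le C_T\|f\|_\Hf=C_T\|f\|_{\Hc}\qquad(f\in\Hf).
\]
Since $\Hf$ is dense in $\Hc(\A)$, the theorem follows.
\end{proof}

\begin{remark}
In fact $\widetilde Tf=Tf$ for every $f\in\Hc(\A)\cap L_2(\A)$. Indeed, formula \eqref{eq:P}, now with infinitely many terms, shows that $P_n$ is bounded from $L_1(\A)$ to $\Hc(\A)$. As $r\to\infty$, the functions $P_n(f\chi_{[-r,r]})\in\Hf\cap L_2(\A)$ thus converge to $P_nf$ both in $\Hc(\A)$ and in $L_2(\A)$. Hence $\widetilde TP_nf=TP_nf$. Next, the $P_n$ are uniformly bounded on $\Hc(\A)$ by Lemma~\ref{lem:P}(1), so $P_nf\to f$ in $\Hc(\A)$ by Lemma~\ref{lem:P}(2) and density. Finally $P_nf\to f$ in $L_2(\A)$, because $\|E_nu\|_2=O(3^{-n/2})$ on the dense set of compactly supported $u$. Letting $n\to\infty$ proves the claim.
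\end{remark}

\begin{remark}\label{rem:variants}
On $\R^d$, replace intervals by cubes and $\D_k$ by the product partition. The constants in (1) and (3) of Lemma~\ref{lem:P} become $2\cdot3^{d/2}$ and $3^{nd}$, and one takes $I^*=(2\lambda\sqrt d+1)I$ in Lemma~\ref{lem:atom}.

The proof also covers the setting of \cite[Remark 3.6]{CR}. There $\M\subseteq\widehat\M$ is a trace-preserving inclusion, $K$ takes values in $\widehat\M$, and $T:L_2(\A)\to L_2(\R;L_2(\widehat\M))$ is modular over $\M$ only. Proposition~\ref{prop:fin} concerns only the domain, Lemma~\ref{lem:atom} is unchanged, and the operators $w$ and $h_iw$ of Lemma~\ref{lem:mod} lie in $\M$.
\end{remark}

\section{An application to duality}

Cano-M\'armol and Ricard also identify $\Hc(\A)^*$ with Mei's space $\BMO^r(\R,\M)$. Proposition~\ref{prop:fin} shortens the harder half of this identification, the inclusion $\BMO^r(\R,\M)\subseteq\Hc(\A)^*$.

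In \cite[Section 2]{CR}, each $g\in\BMO^r(\R,\M)$ is assigned a linear form $\langle g,\cdot\rangle$ on $\Hf$, which is $f\mapsto\int\tau(gf)$ when $g$ is a simple tensor. The H\"older inequality gives $|\langle g,a\rangle|\le\|g\|_{\BMO^r}$ for every $c$-atom $a$ \cite[Lemma 2.8]{CR}. From this bound we obtain at once
\[
|\langle g,f\rangle|\le\|g\|_{\BMO^r}\|f\|_\Hf=\|g\|_{\BMO^r}\|f\|_{\Hc}\qquad(f\in\Hf),
\]
so the form extends to $\Hc(\A)$ with norm at most $\|g\|_{\BMO^r}$. This is \cite[Theorem 2.13]{CR}. The mollification argument used there, and the operator-valued version of Garnett's localization lemma in \cite[Appendix B]{CR}, are no longer needed.

\begin{thebibliography}{99}

\bibitem{B05} M. Bownik, \emph{Boundedness of operators on Hardy spaces via atomic decompositions}, Proc. Amer. Math. Soc. \textbf{133} (2005), 3535--3542.

\bibitem{CCP22} L. Cadilhac, J. M. Conde-Alonso and J. Parcet, \emph{Spectral multipliers in group algebras and noncommutative Calder\'on-Zygmund theory}, J. Math. Pures Appl. \textbf{163} (2022), 450--472.

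\bibitem{C25} A. I. Cano-M\'armol, \emph{Molecules and Calder\'on-Zygmund operators with noncommuting kernels on $\Hc$}, arXiv:2509.01798.

\bibitem{CR} A. I. Cano-M\'armol and \'E. Ricard, \emph{Calder\'on-Zygmund theory with noncommuting kernels via $H_1^c$}, arXiv:2309.01266.

\bibitem{HLMP14} G. Hong, L. D. L\'opez-S\'anchez, J. M. Martell and J. Parcet, \emph{Calder\'on-Zygmund operators associated to matrix-valued kernels}, Int. Math. Res. Not. (2014); arXiv:1201.4351.

\bibitem{HWWX26} G. Hong, L. Wang, X. Wang and B. Xu, \emph{Noncommutative maximal weak type $(1,1)$ estimates for convolution operators under $L_1$-H\"ormander conditions}, arXiv:2610.25761.

\bibitem{MM} G. Mauceri and S. Meda, \emph{Equivalence of norms on finite linear combinations of atoms}, arXiv:0910.5313.

\bibitem{MSV08} S. Meda, P. Sj\"ogren and M. Vallarino, \emph{On the $H^1$--$L^1$ boundedness of operators}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2921--2931.

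\bibitem{M07} T. Mei, \emph{Operator valued Hardy spaces}, Mem. Amer. Math. Soc. \textbf{188} (2007), no. 881.

\bibitem{MC97} Y. Meyer and R. Coifman, \emph{Wavelets: Calder\'on-Zygmund and multilinear operators}, Cambridge University Press, 1997.

\bibitem{P09} J. Parcet, \emph{Pseudo-localization of singular integrals and noncommutative Calder\'on-Zygmund theory}, J. Funct. Anal. \textbf{256} (2009), 509--593.

\bibitem{PX03} G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces}, Handbook of the geometry of Banach spaces, Vol. 2, North-Holland, 2003, 1459--1517.

\bibitem{RV11} F. Ricci and J. Verdera, \emph{Duality in spaces of finite linear combinations of atoms}, Trans. Amer. Math. Soc. \textbf{363} (2011), 1311--1323.

\bibitem{YZ09} D. Yang and Y. Zhou, \emph{A boundedness criterion via atoms for linear operators in Hardy spaces}, Constr. Approx. \textbf{29} (2009), 207--218.

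\end{thebibliography}

\end{document}
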